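\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\Hl}{\mathcal{H}_{\bl}}
\newcommand{\Hm}{\mathcal{H}_{\mu}}

\begin{document}

\title[Hankel matrices and Bessel's inequality]
{Hankel matrices on the Dirichlet space via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B35, 31C25, 46E15}
\keywords{Hankel matrix, Dirichlet space, Carleson measure, Widom type condition}

\begin{abstract}
Bao, Guo, Sun and Wang proved that a Hankel matrix with symbol $b$ is
bounded on the Dirichlet space exactly when $|b'|^2dA$ is a Carleson
measure for that space. We give a one-page proof from the definitions.
Sufficiency is Bessel's inequality. Necessity follows from the same
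inequality, since its defect is a nonnegative quadratic form whose trace
is a telescoping sum. No capacities, kernel representations or double
integral formulas are needed. We also recover the compactness criterion
and the Widom type criterion for moment sequences.
\end{abstract}

\maketitle

\section{Introduction}

A complex sequence $\bl=\{\lambda_n\}_{n\ge0}$ determines the Hankel matrix
$(\lambda_{n+k})_{n,k\ge0}$. Applying this matrix to the Taylor
coefficients of a function $f(z)=\sum_{k\ge0}a_kz^k$ on the unit disk $\D$
produces the formal series
\[
\Hl f(z)=\sum_{n=0}^\infty\Big(\sum_{k=0}^\infty\lambda_{n+k}a_k\Big)z^n .
\]
We call $\Hl$ bounded on a normed space $X$ of analytic functions if, for
every $f\in X$, the inner sums converge, $\Hl f$ belongs to $X$, and
$\|\Hl f\|_X\le C\|f\|_X$ with $C$ independent of $f$. We write $\Hm$ when
$\bl$ consists of the moments $\mu_n=\int t^n\,d\mu(t)$ of a finite
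positive measure $\mu$ on $[0,1)$.

On the Hardy space, boundedness was characterized by Z.~Nehari \cite{Ne}
for $\Hl$ and by H.~Widom \cite{Wi} for $\Hm$. Our concern is the Dirichlet
space $\Dir$. With $dA=\pi^{-1}dx\,dy$, it consists of the analytic
functions for which
\[
D(f)=\int_\D|f'|^2\,dA=\sum_{k=1}^\infty k|a_k|^2
\]
is finite, and its norm is given by $\|f\|_\Dir^2=|f(0)|^2+D(f)$. A finite
positive measure $\nu$ on $\D$ is a Carleson measure for $\Dir$ if the
inclusion $\Dir\to L^2(\nu)$ is bounded, and a vanishing Carleson measure
if the inclusion is compact.

The action of $\Hm$ on $\Dir$ was studied by P.~Galanopoulos and
J.~Pel\'aez \cite{GP} and by P.~Galanopoulos, D.~Girela, A.~Mas and
N.~Merch\'an \cite{GGMM}. A question left open in \cite{GGMM} was settled
by G.~Bao, K.~Guo, F.~Sun and Z.~Wang \cite{BGSW}. Their main theorem is
stated in terms of the symbol
\[
b(z)=\sum_{n=0}^\infty\overline{\lambda_n}\,z^n .
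\]

\begin{theorem}[{\cite[Theorem 1.1]{BGSW}}]\label{main}
For any complex sequence $\bl$, the operator $\Hl$ is bounded on $\Dir$ if
and only if $b$ is analytic in $\D$ and $|b'|^2dA$ is a Carleson measure
for $\Dir$.
\end{theorem}

The purpose of this paper is to give an elementary proof of
Theorem~\ref{main}. The difficulty lies in the necessity of the Carleson
condition. In \cite{BGSW} it is deduced from the theorem of N.~Arcozzi,
R.~Rochberg, E.~Sawyer and B.~Wick \cite{ARSW} on the bilinear form
$\langle fg,b\rangle_\Dir$, which rests on Stegenga's capacitary criterion
and on potential theory on trees. C.~Cascante and J.~Ortega \cite{CO} gave
another proof of that theorem.

There is also an older and shorter route. Boundedness of $\Hl$ amounts to
boundedness of the form $\int_\D fg'\,\overline{b'}\,dA$. The criterion for
this form goes back to R.~Coifman and T.~Murai \cite{CM}, V.~Tolokonnikov,
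and R.~Rochberg and Z.~Wu \cite{RW}; see \cite[Section 1]{ARSW}. The method
of Wu \cite{Wu} and Rochberg--Wu, developed further by J.~Pau and
J.~Pel\'aez \cite{PP}, compares the Hankel operator with multiplication by
$b'$. The difference is written as an integral operator by means of the
Bergman reproducing formula, and is then estimated through a double
integral description of the Dirichlet norm.

We borrow this comparison, but we neither represent the difference nor
estimate an integral operator. Bessel's inequality says that
\[
Q(f)=\int_\D|fb'|^2\,dA-D(\Hl f)
\]
is nonnegative. A nonnegative quadratic form is controlled by its diagonal,
so it only remains to evaluate $Q$ on the monomials. In this way the easy
half of Theorem~\ref{main} yields the hard half. The resulting bound for
$Q$ is known in another form \cite{AFP,OR}, as we explain in Section~5. Our
contribution is the short derivation, which occupies Section~2 and uses no
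result from the papers cited above.

Section~3 deduces the second characterization in \cite{BGSW}. It applies in
particular to every $\Hm$.

\begin{theorem}[{\cite[Theorems 1.2 and 3.1]{BGSW}}]\label{widom}
Let $\lambda_0\ge\lambda_1\ge\dots\ge0$. For $0\le t<1$ put
$K_t(z)=1+\log\frac1{1-tz}$ and $k_t=K_t/\|K_t\|_\Dir$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $\Hl$ is bounded on $\Dir$.
\item[(ii)] $\sup_{0\le t<1}\|\Hl k_t\|_\Dir<\infty$.
\item[(iii)] $\sum_{n\ge m}n|\lambda_n|^2=O\big(1/\log(m+2)\big)$.
\end{enumerate}
\end{theorem}

Our proof that (iii) implies (i) works for all complex sequences.
Compactness is treated in Section~4. Throughout, $x_+=\max\{x,0\}$.

\section{Bounded Hankel type operators $\Hl$}

The proof of Theorem~\ref{main} rests on the following lemma.

\begin{lemma}\label{key}
If $b\in\Dir$, then $0\le Q(f)\le D(b)D(f)$ for every polynomial $f$.
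\end{lemma}

\begin{proof}
Let $f=\sum a_kz^k$. The functions $e_n=\sqrt n\,\bar z^{\,n-1}$, $n\ge1$,
are orthonormal in $L^2(dA)$. Since
$\int_\D z^{m-1}\overline{b'}\,dA=\lambda_m$ for $m\ge1$, we have
\[
\langle f\,\overline{b'},e_n\rangle_{L^2(dA)}
=\sqrt n\,\sum_{k}\lambda_{n+k}a_k .
\]
Bessel's inequality therefore reads $D(\Hl f)\le\int_\D|fb'|^2dA$. So $Q$
is a nonnegative Hermitian form on the polynomials, and $\sqrt Q$ is a
seminorm.

Now $z^kb'=\sum_{m\ge1}m\overline{\lambda_m}z^{m+k-1}$ and
$\Hl z^k=\sum_{m\ge k}\lambda_mz^{m-k}$, whence
\[
Q(z^k)=\sum_{m=1}^\infty|\lambda_m|^2\Big(\frac{m^2}{m+k}-(m-k)_+\Big).
\]
In particular $Q(1)=0$. All terms are nonnegative, and for each $m\ge1$,
\[
\sum_{k=1}^\infty\frac1k\Big(\frac{m^2}{m+k}-(m-k)_+\Big)
=\sum_{k=1}^\infty\Big(\frac mk-\frac m{m+k}\Big)
-\sum_{k=1}^m\Big(\frac mk-1\Big)=m .
\]
Thus
\begin{equation}\label{trace}
\sum_{k=1}^\infty\frac{Q(z^k)}k=\sum_{m=1}^\infty m|\lambda_m|^2=D(b).
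\end{equation}
By the triangle inequality for $\sqrt Q$ and the Cauchy--Schwarz
inequality,
\[
Q(f)\le\Big(\sum_{k\ge1}|a_k|\sqrt{Q(z^k)}\Big)^2\le D(f)D(b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the two conditions, tested on $f=1$, gives $b\in\Dir$. So we may
assume $b\in\Dir$. By the Cauchy--Schwarz inequality, every
$f=\sum a_kz^k$ in $\Dir$ satisfies
\begin{equation}\label{coef}
\sum_{k=0}^\infty|\lambda_{n+k}a_k|\le\|b\|_\Dir\|f\|_\Dir,\qquad n\ge0 .
\end{equation}
Hence $\Hl f$ is analytic in $\D$, and each of its Taylor coefficients
depends continuously on $f\in\Dir$. For a polynomial $f$, Lemma~\ref{key}
and the case $n=0$ of \eqref{coef} give
\[
\Big|\,\|\Hl f\|_\Dir^2-\int_\D|fb'|^2\,dA\,\Big|
=\big|\,|\Hl f(0)|^2-Q(f)\big|\le\|b\|_\Dir^2\|f\|_\Dir^2 .
\]
Consequently $\|\Hl f\|_\Dir^2$ is at most a constant times $\|f\|_\Dir^2$
on the polynomials if and only if $\int_\D|fb'|^2dA$ is. Either bound
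extends to all $f\in\Dir$ by Fatou's lemma, applied along the Taylor
polynomials of $f$.
\end{proof}

\section{Bounded Hankel type operators $\Hm$}

In this section we prove Theorem~\ref{widom}. Set
\[
w_n=n|\lambda_n|^2,\qquad T_m=\sum_{n=m}^\infty w_n,\qquad
L_m=\sum_{k=0}^m\frac1{k+1},\qquad B=\sup_{m\ge0}L_mT_m .
\]
Condition (iii) says that $B<\infty$. The first step in the next proof is
the classical weighted Hardy inequality, for which we reproduce the
standard argument (cf.\ \cite{Mu}). The splitting at $k=n$ in the second
step is also used in \cite{BGSW}.

\begin{lemma}\label{hardy}
Let $\bl$ be a complex sequence with $B<\infty$. Then $b\in\Dir$, and
$\int_\D|fb'|^2dA\le18B\|f\|_\Dir^2$ for all $f\in\Dir$.
\end{lemma}

\begin{proof}
First, $D(b)=T_0\le B$. Since $x-y\le2\sqrt x(\sqrt x-\sqrt y)$ for
$0\le y\le x$, telescoping gives
\[
\sum_{k=0}^n\frac1{(k+1)\sqrt{L_k}}\le2\sqrt{L_n},\qquad
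\sum_{n=k}^\infty w_n\sqrt{L_n}\le2\sqrt{BT_k}\le\frac{2B}{\sqrt{L_k}} .
\]
Let $f=\sum a_kz^k$ and $A_n=\sum_{k\le n}|a_k|$. By the Cauchy--Schwarz
inequality and these two bounds,
\begin{align*}
\sum_n w_nA_n^2
&\le2\sum_nw_n\sqrt{L_n}\sum_{k\le n}(k+1)\sqrt{L_k}\,|a_k|^2\\
&\le4B\sum_k(k+1)|a_k|^2\le8B\|f\|_\Dir^2 .
\end{align*}

Next let $M(r)=\max_{|z|=r}|f(z)|$. For every $n$ we have
$M(r)^2\le2A_n^2+2D(f)\sum_{k>n}r^{2k}/k$. Parseval's formula on circles
now gives
\begin{align*}
\int_\D|fb'|^2\,dA
&\le\sum_{n\ge1}w_n\int_0^1M(r)^2\,2nr^{2n-1}\,dr\\
&\le2\sum_{n\ge1}w_n\Big(A_n^2+D(f)\sum_{k>n}\frac n{k(n+k)}\Big).
\end{align*}
The innermost sum is at most $n\sum_{k>n}k^{-2}\le1$, and $\sum w_n\le B$.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{widom}]
Lemma~\ref{hardy} and Theorem~\ref{main} show that (iii) implies (i), and
(i) trivially implies (ii).

Assume (ii). As in \cite{BGSW}, take $t=m/(m+1)$ with $m\ge1$, so that
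$t^m\ge1/e$. The Taylor coefficients of $K_t$ are positive, and those of
index at most $m$ add up to at least $L_m/e$. By monotonicity, the $n$-th
coefficient of $\Hl K_t$ is at least $\lambda_{n+m}L_m/e$. Also
$\|K_t\|_\Dir^2=1+\log\frac1{1-t^2}\le1+\log(m+1)\le2L_m$. Therefore
\[
\|\Hl k_t\|_\Dir^2\ge\frac{L_m}{2e^2}\sum_{n\ge m}n\lambda_{n+m}^2
\ge\frac{L_mT_{2m}}{4e^2}.
\]
Hence $T_{2m+1}\le T_{2m}=O(1/L_m)$, which is (iii).
\end{proof}

\section{Compact Hankel type operators}

Identity \eqref{trace} also gives the compact version of
Theorem~\ref{main}, which is \cite[Theorem 4.1]{BGSW}.

\begin{theorem}
For any complex sequence $\bl$, the operator $\Hl$ is compact on $\Dir$ if
and only if $b$ is analytic in $\D$ and $|b'|^2dA$ is a vanishing Carleson
measure for $\Dir$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, under either condition both $\Hl$ and the inclusion
$J:\Dir\to L^2(|b'|^2dA)$ are bounded. Let $R$ be the functional
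$f\mapsto\Hl f(0)$. Then $Q$ is the quadratic form of
\[
S=J^*J-\Hl^*\Hl+R^*R .
\]
Since polynomials are dense in $\Dir$, Lemma~\ref{key} shows that $S\ge0$.
By \eqref{trace}, the trace of $S$ in the orthonormal basis
$\{1\}\cup\{z^k/\sqrt k\}_{k\ge1}$ is $D(b)<\infty$. As $R^*R$ has rank at
most one, $J^*J-\Hl^*\Hl$ is of trace class. An operator $T$ is compact
exactly when $T^*T$ is, so $\Hl$ is compact exactly when $J$ is.
\end{proof}

\section{Final remarks}

We first relate Lemma~\ref{key} to earlier work. If $P$ denotes the Bergman
projection, then $Q(f)=\|(I-P)(\bar fb')\|_{L^2(dA)}^2$. So the lemma says
that the big Hankel operator with symbol $\bar f$ on the Bergman space has
norm at most $D(f)^{1/2}$. In this form it follows from the
Hilbert--Schmidt formula of J.~Arazy, S.~Fisher and J.~Peetre \cite{AFP}.
J.-F.~Olsen and M.~C.~Reguera \cite{OR} obtained the sharp bound
$(D(f)/2)^{1/2}$ by expanding the whole form in Taylor coefficients.
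Theorem~\ref{main} does not need the sharp constant, and positivity lets us
ignore all the off-diagonal entries.

Finally, our argument does not reprove the theorem of \cite{ARSW}. Apart
from a term at the origin, the form $\langle fg,b\rangle_\Dir$ is the sum
of $\int_\D fg'\,\overline{b'}\,dA$ and $\int_\D f'g\,\overline{b'}\,dA$,
and the difficulty there is the possible cancellation between the two. A
Hankel matrix acting on $\Dir$ involves only one of them, which is why
Theorem~\ref{main} admits so short a proof.

\end{document}
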